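\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathscr C}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the twin-width dichotomy\\ for ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Simon and Toru\'nczyk that characterises hereditary classes of ordered graphs of bounded twin-width by their growth, their logical complexity, the tractability of model-checking, and their adjacency matrices. The hard step, finding obstructions in a complicated adjacency matrix, is reduced to one pigeonhole argument and one application of Ramsey's theorem. One condition of the original statement, the absence of large semigrids, is not in fact equivalent to the others. We give a counterexample and repair the condition by adding eight obstructions. The proof also yields the 25 obstructions of the later, published version of the theorem.
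\end{abstract}

\section{Introduction}\label{sec:intro}

Twin-width~\cite{tww1} measures how well a graph can be collapsed by successive merges while every part interacts irregularly with only a few others. Classes of bounded twin-width have few members, cannot encode all graphs in first-order logic, and admit fast model-checking once the merges are known~\cite{tww1,tww2}. Simon and Toru\'nczyk~\cite{ST}, and independently Bonnet, Giocanti, Ossona de Mendez and Thomass\'e, discovered that for hereditary classes of \emph{ordered} graphs these properties characterise bounded twin-width. The two works were later merged into~\cite{tww4}. The known proofs are long, mostly because of the effort spent on extracting obstructions. We show that little effort is needed.

\subsection*{Main result}

The statement involves two sorts of obstructions. The first comes from~\cite{ST}. An $n\times n$ \emph{semigrid} of type $R\in\{=,\ne,\le,\ge\}$ is an ordered graph made of intervals $I_0,\dots,I_n$ with $n+1$ vertices each, where $I_1<\dots<I_n$, and for $r\ge1$ the $x$th vertex of $I_0$ is adjacent to the $y$th vertex of $I_r$ exactly when $x\mathrel Ry$. It is \emph{regular} if $I_0$ comes first or last, each of $I_0,\dots,I_n$ is a clique or an independent set, $I_1,\dots,I_n$ are alike in this respect, and for $1\le r<r'$ the adjacency between the $y$th vertex of $I_r$ and the $y'$th vertex of $I_{r'}$ depends only on whether $y<y'$, $y=y'$ or $y>y'$.

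The second comes from~\cite{tww4}. Let $\sigma$ be a permutation of $[n]=\{1,\dots,n\}$. Its \emph{inversion graph} has vertices $1<\dots<n$, with $i<j$ adjacent when $\sigma(i)>\sigma(j)$. A \emph{two-sided pattern} of $\sigma$ has vertices $a_1<\dots<a_n<b_1<\dots<b_n$. The $a$'s form a clique or an independent set, so do the $b$'s, and $a_i$ is adjacent to $b_j$ according to one of six \emph{rules}:
\begin{equation}\label{eq:rules}
i=\sigma(j),\qquad i\ne\sigma(j),\qquad i\le\sigma(j),\qquad i\ge\sigma(j),\qquad \sigma(i)\le j,\qquad \sigma(i)\ge j.
\end{equation}
This gives $6\cdot2\cdot2=24$ \emph{kinds} of patterns, and we count inversion graphs as a 25th kind. The \emph{pattern class} of a kind consists of the induced subgraphs of all patterns of that kind. The eight classes given by the first two rules are the \emph{matching classes}.

\begin{theorem}\label{thm:main}
For a class $\CC$ of finite ordered graphs that is hereditary (closed under induced subgraphs), the following are equivalent:
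\begin{enumerate}[itemsep=0pt]
\item[(1)] $\CC$ has bounded twin-width;
\item[(2)] $\CC$ contains neither arbitrarily large regular semigrids nor a matching class;
\item[(2$'$)] $\CC$ contains none of the 25 pattern classes;
\item[(3)] $\CC$ does not interpret the class of all graphs;
\item[(4)] $\CC$ does not transduce the class of all graphs;
\item[(5)] first-order model-checking is fixed-parameter tractable on $\CC$ (this item assumes $\mathrm{FPT}\ne\mathrm{AW}[*]$);
\item[(6)] $\CC$ has at most $2^{O(n)}$ non-isomorphic members with $n$ vertices;
\item[(7)] for some $n\ge1$ (equivalently, all large $n$), $\CC$ has fewer than $\lfloor n/3\rfloor!$ non-isomorphic members with $n$ vertices;
\item[(8)] for some $k$ and $t$, whenever the rows and the columns of the adjacency matrix of a member of $\CC$ are each split into $t$ intervals, one of the $t^2$ zones has at most $k$ distinct rows and at most $k$ distinct columns.
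\end{enumerate}
\end{theorem}

This is Theorem~1.1 of~\cite{ST}, with (2$'$) added and with one necessary correction: in~\cite{ST}, condition (2) mentions only semigrids. \emph{In that form the theorem is false.} Take the matching class with rule $i=\sigma(j)$ and both sides independent. It has $n!$ members with $2n$ vertices, so it violates (6). Yet its members have maximum degree at most one, whereas in an $n\times n$ semigrid with $n\ge2$ some vertex of $I_0$ has neighbours in both $I_1$ and $I_2$. The merged paper~\cite{tww4} uses (2$'$) instead and is unaffected, but the original form is still quoted~\cite[Lemma~1.4]{TZ}. Every implication of the original statement is proved below, except those leading from the uncorrected (2) to the other conditions.

The new idea is simple. Suppose that the adjacency matrix is divided into many zones, all of high rank. Visit the zones one at a time, and in each choose two columns and a row that distinguishes them. By the pigeonhole principle, the two columns can be taken to agree on all previously chosen rows. These triples already encode all permutations, and after one use of Ramsey's theorem the 25 kinds can be read off in three cases.

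\subsection*{Related work}

\paragraph{Earlier proofs.}
The argument of~\cite{ST} looks for obstructions by way of infinite models, indiscernible sequences and a notion of independence. The closest work, and the simplest proof we know of, is~\cite{tww4}. It goes from large twin-width to rich divisions, then to rank divisions, and then by Ramsey arguments to rank Latin divisions. The product Ramsey theorem turns these into six classes of matrices, and a further analysis gives the 25 classes of ordered graphs. Section~\ref{sec:patterns} replaces everything after rank divisions, and rich divisions are not needed at all. The implication (4)$\to$(8) can also be derived from the general theory of flip-breakability~\cite[Section~19.6]{DMT}.

\paragraph{Borrowed ideas.}
The choice in Lemma~\ref{lem:triples} resembles the usual greedy search for a triangular pattern in a single matrix with many distinct columns (cf.~\cite{DOOV}). To our knowledge, running it across all zones, so that no zone has to be regularised, is new. Colouring rectangles by 4-sets is a standard way to obtain product Ramsey statements, and interpreting graphs by way of permutations follows~\cite{tww4}.

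Section~\ref{sec:tame} streamlines known arguments. Merging intervals with the help of the Marcus--Tardos theorem goes back to~\cite{GM,tww1}. Lemma~\ref{lem:pivots} is a linear-algebraic form of the ``bad column'' argument of~\cite[Section~6]{ST}, and splitting intervals into classes follows~\cite{tww1,ST,tww4}. Counting by undoing rounds of merges is in the spirit of~\cite{Klazar,tww2}.

\paragraph{Scope.}
We use four outside results, stated in Section~\ref{sec:prelims}. All of them predate~\cite{ST,tww4} and underlie those papers too. We do not reprove the further results of~\cite{ST,tww4}, which concern other signatures, model theory of arbitrary structures, approximation, and the optimal growth bound.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Ordered graphs.}
Graphs are finite, simple and nonempty. An ordered graph has a total order on its vertex set $V$, which isomorphisms and induced subgraphs respect. We write $X<Y$ if every element of $X$ precedes every element of $Y$. The entries of the adjacency matrix are denoted $E(u,v)\in\{0,1\}$.

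\paragraph{Rank.}
For $X,Y\subseteq V$, let $\rk(X,Y)$ be the rank over $\mathbb F_2$ of the submatrix with rows $X$ and columns $Y$. It is symmetric, and monotone and subadditive in each argument. A \emph{rank-$k$ division} consists of intervals $R_1<\dots<R_k$ and $C_1<\dots<C_k$ with $\rk(R_i,C_j)\ge k$ for all $i,j$. We may always discard intervals and enlarge the remaining ones to cover $V$. A matrix of rank $r$ has between $r$ and $2^r$ distinct rows, and likewise for columns. Hence (8) says exactly that, for some $k$, no member of $\CC$ has a rank-$k$ division. Following~\cite{tww4}, we then say that $\CC$ has \emph{bounded grid rank}.

\begin{fact}[Marcus and Tardos~\cite{MT}]\label{fact:MT}
For every $t$ there is an integer $c(t)\ge1$ such that, in every $m\times m$ $0$-$1$ matrix with more than $c(t)\,m$ ones, the rows and the columns can each be split into $t$ intervals so that all $t^2$ zones contain a one.
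\end{fact}

\begin{fact}[Ramsey~\cite{Ramsey}]\label{fact:ramsey}
For all $m,r$ there is $N$ such that every $r$-colouring of the $4$-element subsets of $[N]$ is constant on the $4$-element subsets of some $m$-element set.
\end{fact}

\paragraph{Interpretations and transductions.}
An \emph{interpretation} turns a structure into another one, whose domain (a subset of the old domain) and relations are defined by fixed first-order formulas without parameters. A \emph{transduction} may first mark the input arbitrarily with a fixed number of unary predicates. A class \emph{interprets} (\emph{transduces}) all graphs if a single interpretation (transduction) produces every graph, up to isomorphism, from some member of the class. Interpretations compose, and a sentence about the output translates effectively into an equivalent sentence about the input.

\begin{fact}[\cite{DFT}]\label{fact:hard}
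First-order model-checking on the class of all graphs, parameterised by the length of the sentence, is $\mathrm{AW}[*]$-complete.
\end{fact}

\subsection*{Twin-width}

Disjoint sets $X,Y\subseteq V$ are \emph{homogeneous} if $E$ is constant on $X\times Y$, and $X<Y$ or $Y<X$. A \emph{contraction sequence} leads from the partition of $V$ into singletons to the partition $\{V\}$ by merging two parts at a time. It has \emph{width} at most $d$ if, throughout, each part is homogeneous with all but at most $d$ of the other parts. The \emph{twin-width} is the least width of a contraction sequence.

\begin{fact}[{\cite[Theorems 1 and 39]{tww1}}]\label{fact:tww}
Given an $n$-vertex ordered graph, a contraction sequence of width $d$ and a first-order sentence $\varphi$, one can decide whether $\varphi$ holds in time $f(d,|\varphi|)\cdot n^{O(1)}$, with $f$ computable. No class of bounded twin-width transduces all graphs.
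\end{fact}

\section{Proof outline}\label{sec:outline}

The proof splits according to whether the grid rank is bounded. The two sides are treated in Sections~\ref{sec:tame} and~\ref{sec:patterns}, respectively.

\begin{theorem}\label{thm:tame}
Fix $k\ge2$. Every ordered graph without a rank-$k$ division has a contraction sequence of width bounded in terms of $k$, which can be found in polynomial time. Up to isomorphism, there are $2^{O(n)}$ such graphs with $n$ vertices.
\end{theorem}

\begin{theorem}\label{thm:patterns}
Every hereditary class of unbounded grid rank contains a pattern class.
\end{theorem}

Section~\ref{sec:bad} verifies two facts about the explicit obstructions.

\begin{proposition}\label{prop:bad}
Each pattern class has at least $\lfloor n/2\rfloor!$ non-isomorphic members with $n$ vertices for every $n\ge1$, interprets all graphs, and has an $\mathrm{AW}[*]$-hard model-checking problem.
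\end{proposition}

\begin{lemma}\label{lem:semigrids}
An $n\times n$ semigrid with $n\ge k(k+1)$ has a rank-$k$ division. Each pattern class other than the matching classes contains arbitrarily large regular semigrids.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:tame} and Fact~\ref{fact:tww}, condition (8) implies (1), (5) and (6), and (1) implies (4). Clearly (4) implies (3), and (6) implies (7) for all large $n$. By Proposition~\ref{prop:bad}, each of (3), (5) and (7) implies (2$'$), where a single $n$ suffices in (7). By Theorem~\ref{thm:patterns}, (2$'$) implies (8). So all conditions other than (2) are equivalent. By Lemma~\ref{lem:semigrids}, (8) and (2$'$) together imply (2), and (2) implies (2$'$).
\end{proof}

\section{Patterns and semigrids}\label{sec:bad}

Extending $\sigma$ by fixed points gives a pattern that contains the pattern of $\sigma$, of the same kind, as an induced subgraph. Reversing the vertex order turns patterns with one of the last two rules in~\eqref{eq:rules} into patterns with the third or fourth rule, and conversely.

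\begin{proof}[Proof of Proposition~\ref{prop:bad}]
By reversal, we may disregard the last two rules. A pattern determines its permutation, as follows.
\begin{itemize}[itemsep=0pt]
\item In an inversion graph, $\sigma(i)<\sigma(j)$ if and only if $i<j$ and $ij$ is a non-edge, or $i>j$ and $ij$ is an edge.
\item Under the first four rules, $a_{\sigma(j)}$ is respectively the only neighbour, the only non-neighbour, the last neighbour or the first neighbour of $b_j$ among the $a$'s.
\end{itemize}
So there are $n!$ inversion graphs with $n$ vertices, and $m!$ two-sided patterns of each kind with $2m$ vertices. For $2m+1$ vertices, extend $\sigma$ by a fixed point and delete $b_{m+1}$. This proves the lower bound. We now interpret all graphs, in two steps.

\emph{Graphs from pairs of orders.} Given a graph $H$ on $[h]$, let
\[
X=\{(i,i): i\in[h]\}\cup\{(i,j): i<j,\ ij\text{ an edge of }H\}.
\]
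Let $<_1$ order $X$ by the first coordinate, with ties broken by increasing second coordinate. Let $<_2$ order $X$ by the second coordinate, with ties broken by decreasing first coordinate. A point $u$ is diagonal if and only if no $w$ satisfies $u<_1w$ and $w<_2u$. Indeed, every point after $(i,i)$ in $<_1$ has second coordinate greater than $i$, while for $u=(i,j)$ with $i<j$ we can take $w=(j,j)$. Moreover, for $i<j$, the last diagonal point before $(i,j)$ is $(i,i)$ in $<_1$ and $(j,j)$ in $<_2$. Thus a fixed interpretation recovers $H$ from $(X,<_1,<_2)$.

\emph{Pairs of orders from patterns.} Let $m=|X|$, and let the $j$th point in $<_1$ be the $\tau(j)$th in $<_2$. By the first item above, the inversion graph of $\tau$ interprets $(X,<_1,<_2)$. For a two-sided kind, take the pattern of
\[
\sigma=(2,\,1,\,\tau(1)+2,\dots,\tau(m)+2).
\]
Under each of the four rules, $b_1$ has both a neighbour and a non-neighbour among $a_1,a_2,a_3$. So the set of $a$'s is definable: it is the longest initial interval that is a clique or an independent set. Hence $\{b_3,\dots,b_{m+2}\}$ is definable, and by the second item so is the map $b_j\mapsto a_{\sigma(j)}$. Comparing the vertices $b_3,\dots,b_{m+2}$ gives $<_1$, and comparing their images gives $<_2$.

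The composed interpretation depends only on the kind, and the pattern encoding $H$ is computable from $H$ in polynomial time. Hardness follows from Fact~\ref{fact:hard}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:semigrids}]
Take $k$ disjoint intervals of length $k+1$ in $I_0$ as rows, and $I_1,\dots,I_k$ as columns. Each zone contains the matrix of the relation $R$ on $[k+1]$. This is an identity matrix, its complement, or a triangular matrix with unit diagonal, so its rank is at least $k$.

For the second claim, index the $b$'s by the pairs $(r,y)\in[n]\times[n+1]$ in lexicographic order, and let $\sigma(r,y)=(y-1)n+r$. Let $I_r$ consist of the $b$'s with first index $r$. Let $I_0$ consist of the vertices $a_{(x-1)n+1}$ under the rule $i\le\sigma(j)$, or of the vertices $a_{xn}$ under the rule $i\ge\sigma(j)$, for $x\in[n+1]$. We obtain a regular semigrid of type $\le$ or $\ge$, respectively. For the last two rules, exchange the roles of the $a$'s and the $b$'s.

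For inversion graphs, order $\{0,\dots,n\}\times[n+1]$ lexicographically, and let $\sigma$ rank the pairs $(r,y)$ by increasing $y$, with ties broken by decreasing $r$. Then $(r,y)<(r',y')$ are adjacent if and only if $r<r'$ and $y\ge y'$. This is a regular semigrid of type $\ge$.
\end{proof}

\section{From rank divisions to patterns}\label{sec:patterns}

The following lemma is the heart of the proof of Theorem~\ref{thm:patterns}.

\begin{lemma}\label{lem:triples}
Suppose that $G$ has a rank-$2^{N^2}$ division. Then vertices $a_p,b_p^0,b_p^1$ can be attached to each point $p\in[N]^2$ so that, for all $p=(x,y)$, $q=(x',y')$ and $\eps,\eps'\in\{0,1\}$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $a_p<b_q^\eps$; moreover $a_p<a_q$ if $x<x'$, and $b_p^\eps<b_q^{\eps'}$ if $y<y'$;
\item $E(a_p,b_p^\eps)=\eps$;
\item $E(a_p,b_q^0)=E(a_p,b_q^1)$ if $x<x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
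The division has at least $2N$ intervals on each side, and $R_N<C_{N+1}$ or $C_N<R_{N+1}$. As rank is symmetric, in either case we get intervals $A_1<\dots<A_N<B_1<\dots<B_N$ with $\rk(A_x,B_y)\ge2^{N^2}$ for all $x,y$.

Treat the points $p=(x,y)$ in order of increasing $x$. The interval $B_y$ has $2^{N^2}$ vertices with pairwise distinct neighbourhoods in $A_x$. Fewer than $N^2$ vertices $a_q$ have been chosen so far, so two of these vertices of $B_y$ have the same neighbours among the chosen $a_q$. Let $a_p\in A_x$ be adjacent to exactly one of the two. Call that one $b_p^1$ and the other $b_p^0$.
\end{proof}

\begin{remark}
The lemma alone gives factorial growth. For a permutation $\sigma$ of $[N]$, consider the subgraph induced by the $3N$ vertices attached to the points $(i,\sigma(i))$. It consists of $N$ vertices followed by $N$ pairs, and the first vertex that distinguishes the $\sigma(i)$th pair is the $i$th one. So these $N!$ ordered graphs are pairwise non-isomorphic.
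\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Let $\CC$ be the class. We show that for each $n\ge2$ there is a kind such that $\CC$ contains the patterns of that kind of all permutations of $[n]$. This suffices, as some kind then occurs for infinitely many $n$, and permutations can be extended by fixed points.

Take $N$ from Fact~\ref{fact:ramsey} for $m=4n$ and $r=2^{66}$, and apply Lemma~\ref{lem:triples} to a suitable $G\in\CC$. Colour each subset $\{x<x'<y<y'\}$ of $[N]$ by the $\binom{12}{2}=66$ values of $E$ on the twelve vertices attached to $(x,y),(x,y'),(x',y),(x',y')$, listed in a fixed order. Let $X$ and $Y$ be the lower and upper halves of a monochromatic set of size $4n$. Keep only the points of $X\times Y$, and renumber them as $[2n]^2$, preserving the order in each coordinate.

Call two points \emph{skew} if they differ in both coordinates. Such points are opposite corners of one of the monochromatic rectangles. Therefore:
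\begin{quote}
For skew $p,q$, each of $E(a_p,a_q)$, $E(b_p^\eps,b_q^\eps)$ and $E(a_p,b_q^\eps)$ depends only on $\eps$ and on the signs of the two coordinates of $p-q$.
\end{quote}
Write $f_\eps(s,t)$ for the value of $E(a_p,b_q^\eps)$ when these signs are $s,t\in\{+,-\}$. Below, $\sigma$ is an arbitrary permutation of $[n]$, and the order of the selected vertices is given by~(a).

\medskip\noindent
\emph{Case 1: $E(a_p,a_q)$, or $E(b_p^\eps,b_q^\eps)$ for some $\eps$, takes both values on skew pairs.}
Since $E$ is symmetric, one value is taken when the two signs agree and the other when they differ. So the vertices $a_{(i,\sigma(i))}$, or the vertices $b^\eps_{(\sigma(i),i)}$, for $i\in[n]$, induce either always the inversion graph of $\sigma$ or always its complement. The complement is the inversion graph of $i\mapsto n+1-\sigma(i)$. Either way we get all inversion graphs on $n$ vertices.

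\medskip
Assume from now on that Case 1 fails. Then the vertices $a_p$ of pairwise skew points form always a clique or always an independent set. The same holds for the $b_p^0$ and for the $b_p^1$. It remains to realise one of the six rules.

\medskip\noindent
\emph{Case 2: some $f=f_\eps$ is not constant.}
Then $f(+,t)\ne f(-,t)$ for some $t$, or $f(s,+)\ne f(s,-)$ for some $s$. Let $u_1<\dots<u_n$ and $v_1<\dots<v_n$ be the two halves of $[2n]$, named so that all differences $u_i-v_j$ have this sign $t$ or $s$. Choose points $p_i,q_j$ by the line of the table that applies.
\[
\begin{array}{c|c|c|c}
 & p_i & q_j & \text{rule}\\ \hline
f(-,t)=1,\ f(+,t)=0 & (2i-1,\ u_i) & (2\sigma(j),\ v_j) & i\le\sigma(j)\\
f(-,t)=0,\ f(+,t)=1 & (2i,\ u_i) & (2\sigma(j)-1,\ v_j) & i\ge\sigma(j)\\
f(s,-)=1,\ f(s,+)=0 & (u_i,\ 2\sigma(i)-1) & (v_j,\ 2j) & \sigma(i)\le j\\
f(s,-)=0,\ f(s,+)=1 & (u_i,\ 2\sigma(i)) & (v_j,\ 2j-1) & \sigma(i)\ge j
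\end{array}
\]
The $2n$ points are pairwise skew, and $a_{p_1}<\dots<a_{p_n}<b_{q_1}^\eps<\dots<b_{q_n}^\eps$ induce a pattern of $\sigma$ with the indicated rule.

\medskip\noindent
\emph{Case 3: $f_0$ and $f_1$ are both constant.}
By (c), they have the same value $e$. Let $\eps=1-e$ and $p_j=(\sigma(j),j)$. Then $E(a_{p_j},b_{p_{j'}}^\eps)$ equals $e$ for $j\ne j'$, and by (b) it equals $1-e$ for $j=j'$. Since $a_{p_j}$ is the $\sigma(j)$th of the selected $a$'s, we get a pattern of $\sigma$ with rule $i=\sigma(j)$ if $e=0$, and $i\ne\sigma(j)$ if $e=1$.

\medskip
In Cases 2 and 3 the kind obtained does not depend on $\sigma$, which completes the proof.
\end{proof}

\section{Bounded grid rank}\label{sec:tame}

It remains to prove Theorem~\ref{thm:tame}. Fix $k\ge2$ and an $n$-vertex ordered graph $G$ without a rank-$k$ division. With $c(\cdot)$ from Fact~\ref{fact:MT}, put
\[
c=c(k^2),\qquad d=8c,\qquad w=2^{(2d+1)k}.
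\]

Given an interval $I$, cut off the shortest initial interval $S$ of $V$ with $\rk(I,S)\ge k$, and repeat on what remains for as long as possible. The intervals cut off are the \emph{blocks} of $I$, and their last vertices are the \emph{pivots} of $I$. By construction:
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item if an interval $J$ contains no pivot of $I$, then $\rk(I,J)<k$;
\item on the rows $I$, the column of a pivot is not a linear combination of the earlier columns of its block.
\end{enumerate}
In a partition $\Pp$ of $V$ into intervals, the \emph{degree} of a part $I$ is the number of parts that contain a pivot of $I$.

\begin{lemma}\label{lem:pivots}
In every partition $\Pp$ of $V$ into intervals, the degrees sum to at most $c|\Pp|$.
\end{lemma}

\begin{proof}
Suppose not. Apply Fact~\ref{fact:MT} to the $\Pp\times\Pp$ matrix with a one at $(I,J)$ when $J$ contains a pivot of $I$. We get intervals $R_1<\dots<R_{k^2}$ and $C_1<\dots<C_{k^2}$ of $V$ such that, for all $i,j$, the interval $C_j$ contains a pivot of some part contained in $R_i$. Group the $C_j$ into intervals $D_1<\dots<D_k$, each a union of $k$ consecutive ones. We show that $\rk(R_i,D_j)\ge k$ for all $i,j\le k$, a contradiction.

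The interval $D_j$ contains vertices $v_1<\dots<v_k$, where $v_s$ is a pivot of a part $I_s\subseteq R_i$. If for some $s$ the block of $I_s$ ending at $v_s$ lies inside $D_j$, we are done. Otherwise, for each $s$ this block starts before $D_j$ and so contains $v_1,\dots,v_{s-1}$. By (P2), the column $v_s$ is not a linear combination of the columns $v_1,\dots,v_{s-1}$ on $I_s$, hence not on $R_i$. So these $k$ columns are independent on $R_i$.
\end{proof}

\begin{lemma}\label{lem:levels}
There are partitions $\Pp_0,\dots,\Pp_\ell$ of $V$ into intervals, starting with the singletons and ending with $\{V\}$, in which all degrees are at most $d$. Each part of $\Pp_{s+1}$ is a union of at most two parts of $\Pp_s$, and $|\Pp_{s+1}|\le\frac56|\Pp_s|$.
\end{lemma}

\begin{proof}
Singletons have no pivots, as $k\ge2$. Given $\Pp_s$ with at least two parts, form $\Pp'$ by merging the first part with the second, the third with the fourth, and so on. This makes $m\ge|\Pp_s|/3$ merges, and $|\Pp'|\le2m$. By Lemma~\ref{lem:pivots}, at least $m/2$ of the merged parts have degree at most $4c$ in $\Pp'$. Obtain $\Pp_{s+1}$ from $\Pp_s$ by making only these merges.

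Each part of $\Pp'$ consists of at most two parts of $\Pp_{s+1}$, so the new parts have degree at most $8c$ in $\Pp_{s+1}$. The degrees of the other parts do not increase, because the pivots of an interval do not depend on the partition.
\end{proof}

Call a pair of parts $I,J\in\Pp_s$ \emph{heavy} if $I=J$ or $\rk(I,J)\ge k$, and \emph{light} otherwise. This notion is symmetric. Let $L(I)$ be the union of the parts that form a light pair with $I$. Split each $I\in\Pp_s$ into \emph{classes} of vertices with the same neighbours in $L(I)$, and let $\Qq_s$ be the partition of $V$ into all these classes.

\begin{lemma}\label{lem:classes}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Each $I\in\Pp_s$ forms a heavy pair with at most $d+1$ parts, and has at most $w$ classes.
\item If $I,J\in\Pp_s$ form a light pair, then every class in $I$ is homogeneous with every class in $J$.
\item A pair of $\Pp_s$ lying inside a light pair of $\Pp_{s+1}$ is light, and $\Qq_s$ refines $\Qq_{s+1}$.
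\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows from (P1). Deleting the parts that contain a pivot of $I$ leaves at most $d+1$ intervals without pivots. These intervals, together with the at most $d$ deleted parts that are light with $I$, cover $L(I)$. Each of them has rank less than $k$ against $I$. Hence $\rk(I,L(I))\le(2d+1)k$, which gives the second bound.

(ii) Let $u,u'$ lie in one class of $I$ and $v,v'$ in one class of $J$. Since $J\subseteq L(I)$ and $I\subseteq L(J)$, we have $E(u,v)=E(u',v)=E(u',v')$. Also $I<J$ or $J<I$.

(iii) The first claim holds because rank is monotone. It gives $L(I')\subseteq L(I)$ whenever $I\in\Pp_s$ is contained in $I'\in\Pp_{s+1}$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
\emph{The contraction sequence.} The partition $\Qq_0$ consists of singletons, and $\Qq_\ell=\{V\}$. By (iii), we can pass from $\Qq_s$ to $\Qq_{s+1}$ by merging two parts at a time. At every moment of this passage, each interval of $\Pp_{s+1}$ contains at most $2w$ current parts, by (i). Each current part lies in a class of $\Qq_{s+1}$, so by (ii) two current parts are homogeneous unless they lie in a heavy pair of $\Pp_{s+1}$. The width is therefore at most $2w(d+1)$. The whole construction needs only polynomially many rank computations and comparisons of rows.

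\emph{Counting.} Number the parts of $\Pp_s$ from left to right, and number the classes within each part. The \emph{picture} at level $s$ records the number of parts, the number of classes in each, which pairs of parts are heavy, and, for each light pair, the table of adjacencies between its classes. The picture at level $\ell$ is the same for all graphs. The picture at level $0$ determines $G$ up to isomorphism, because any two distinct singletons form a light pair.

The picture at level $s$ is determined by the picture at level $s+1$ and the following data:
\begin{itemize}[itemsep=0pt]
\item for each part of $\Pp_{s+1}$: whether it consists of one or two parts of $\Pp_s$, how many classes these have, and which class of $\Qq_{s+1}$ contains each of those classes;
\item for each heavy pair of $\Pp_{s+1}$: which of the at most four pairs of $\Pp_s$ inside it are light, and the tables of those that are.
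\end{itemize}
Indeed, by (iii) all other pairs of $\Pp_s$ are light and inherit their tables. By (i), these data can be written with exactly $b|\Pp_{s+1}|$ bits, for a constant $b$ depending only on $k$. Since $\sum_s|\Pp_s|\le6n$, concatenating the data from the top level down describes $G$ by a string of at most $6bn$ bits. So there are $2^{O(n)}$ such graphs.
\end{proof}

\end{document}
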